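# Near-Maximal Entanglement of Rydberg-Dressed Bosons in a Triple-Well Potential, with or without Chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the entanglement between an outer well and the other two wells for $N$ Rydberg-dressed bosons in a triple-well potential. Numerical work found that the entropy approaches its maximum $\ln(N+1)$ in the chaotic regime. We prove that it stays within an $N$-independent constant of this maximum for all interactions and tilts. This holds for every eigenstate whose energy per atom keeps away from finitely many values, and the restriction is necessary. It also holds for the finite-time average after a quench from a Fock state with finite filling fractions, for any number of wells. For almost all parameters of the Rydberg-dressed triple well, it holds for the infinite-time average as well. The normalized entropy therefore tends to one in regular and chaotic regimes alike. We also show that detuning accounts for a decrease of the entropy at strong interaction and at large tilt.

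**Keywords:** Rydberg dressing; Bose–Hubbard model; entanglement entropy; quantum chaos; semiclassical analysis

## 1. Introduction

Ultracold bosons in a few potential wells allow a direct comparison of many-body dynamics with a classical limit. Rydberg dressing adds a tunable soft-core interaction between the wells [1,2]. Three wells suffice for chaos, which has been examined with contact [3], dipolar [4] and dressed [5,6] interactions. Recent studies address the control of entanglement in an integrable triple well [7] and Krylov complexity in longer dressed chains [8].

Yan, Collins, Nath and Li [6] computed the entanglement entropy of the left well after a quench from $|N/3,N/3,N/3\rangle$. Its time average peaks where the Lyapunov exponent and the level repulsion are largest, and there it comes close to the upper bound $\ln(N+1)$. They also observed that the whole normalized curve moves upward with $N$. The limit of this drift was not determined.

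Related results concern typical states or special models. Eigenstates of long Bose–Hubbard chains have been studied through random states and numerics [9,10]. Large entanglement without chaos has been observed for kicked tops [11] and a multispecies Josephson junction [12]. The eigenstate average in the Lipkin–Meshkov–Glick model is half of the maximum [13]. Near-maximal entanglement of small blocks has been proved for most eigenstates of translation-invariant qubit chains [14]. We know of no earlier proof that every individual eigenstate in the bulk of the triple-well spectrum is within a constant of the maximum.

In this work, we prove this statement and its dynamical counterparts. No assumption on ergodicity, integrability or random matrices is made. The starting point is a positive-commutator argument [15]. Its first consequence is a discrete relative of the estimates on the normal velocity of quasimodes in Refs. [16,17]. Restriction bounds for a single hypersurface lose a power of the semiclassical parameter at glancing points [18,19], which here would cost a fraction of $\ln N$. We avoid this loss by estimating the probability of arbitrary sets of occupation numbers. The iteration used for this purpose is modeled on Kohn's multiplier method [20].

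The paper is arranged as follows. Section 2 defines the model and the semiclassical tools. Section 3 treats eigenstates (Section 3.1), quenches (Section 3.2) and infinite-time averages (Section 3.3). We conclude in Section 4. Two technical proofs are given in the appendices.

## 2. Model

We consider $N\ge2$ bosons in an open chain with a fixed number $L\geq 2$ of wells,

$$
H=\sum_j\Gamma_j\hat n_j-J\sum_{j<L}(\hat a_j^\dagger\hat a_{j+1}+\mathrm{h.c.})+\frac1{2N}\sum_{i,j}M_{ij}\hat n_i\hat n_j . \tag{1}
$$

Here $\Gamma$ is real and $M$ is real symmetric. We set $\hbar=J=1$. The triple well of Ref. [6] has $\Gamma=(\gamma,0,-\gamma)$, $M_{jj}=W$, $M_{12}=M_{23}=U$ and $M_{13}=V$. We call the choice $W=0$, $U=2V$ made there the *Rydberg model*. Constants $C,c>0$ may depend on $L,\Gamma,M$ and on other quantities declared fixed, but never on $N$.

Since $N$ is fixed, the reduced state of the first well is diagonal in $\hat n_1$. If $p_k$ is the probability that $\hat n_1=k$, the entanglement entropy is $S=-\sum_kp_k\ln p_k$. With $\ln_+=\max(\ln,0)$,

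$$
\ln N-D(p)\le S\le\ln(N+1),\qquad D(p)=\sum_kp_k\ln_+(Np_k). \tag{2}
$$

The function $D$ is convex and lies in $[0,\ln N]$.

The mean-field phase space is $\mathbb{CP}^{L-1}$, the set of unit vectors $\psi\in\mathbb C^L$ modulo a phase. The energy per atom $h(\psi)$ follows from $H/N$ by the substitution $\hat a_j\to\sqrt N\psi_j$. Its flow $\Phi_t$ is given by

$$
i\dot\psi_j=-\psi_{j-1}-\psi_{j+1}+v_j\psi_j,\qquad v_j=\Gamma_j+\sum_kM_{jk}|\psi_k|^2, \tag{3}
$$

with $\psi_0=\psi_{L+1}=0$.

We use the Berezin–Toeplitz calculus [21,22]. For a smooth function $b$, let $T_N(b)$ be the integral of $b(\psi)|\psi^{\otimes N}\rangle\langle\psi^{\otimes N}|$ over phase space, normalized by $T_N(1)=1$. An *observable* is a sequence of operators with an asymptotic expansion $B\sim\sum_{j\ge0}N^{-j}T_N(b_j)$ in operator norm. Its *symbol* is $\operatorname{sym}B=b_0$. We need four standard facts.

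1. Observables have norms bounded in $N$ and form an algebra in which symbols multiply. Also $iN[A,B]$ is an observable. For real $\operatorname{sym}A$, its symbol is the derivative of $\operatorname{sym}B$ along the Hamiltonian flow of $\operatorname{sym}A$.
2. If $B$ is self-adjoint and $\operatorname{sym}B\ge\eta$, then $B\ge\eta-C/N$.
3. The operator $\hat a_i^\dagger\hat a_j/N$ is an observable with symbol $\bar\psi_i\psi_j$.
4. The operator $e^{iHt}Be^{-iHt}$ is an observable with symbol $(\operatorname{sym}B)\circ\Phi_t$.

Fact 4 is Egorov's theorem. It follows from Fact 1 by solving the Heisenberg equation order by order in $1/N$ and bounding the remainder with Duhamel's formula. All bounds are uniform for smooth families with parameters in a compact set, and in particular for bounded $t$.

## 3. Results

We begin with the one classical property that the argument needs. Let $\mathcal C$ be the set of energies $h$ of those trajectories on which $|\psi_1|$ is constant.

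**Lemma 1.** *For $L=3$ and arbitrary $\Gamma$ and $M$, a trajectory with constant $|\psi_1|$ is stationary. Hence $\mathcal C$ is the finite set of stationary energies.*

*Proof.* If $\psi_1\equiv0$, Equation (3) gives $\psi_2\equiv\psi_3\equiv0$, which is impossible. Otherwise write $\psi=e^{-i\theta(t)}(x,r,z)$ with constant $x>0$. The first equation becomes $r=(v_1-\dot\theta)x$. Thus $r$ is real and $\dot\theta=v_1-r/x$.

The three populations are $x^2$, $r^2$ and $1-x^2-r^2$. Therefore $q_j(r)=v_j-\dot\theta$ is an even polynomial in $r$ plus $r/x$. The other two equations are

$$
i\dot r=-x-z+q_2r,\qquad i\dot z=-r+q_3z .
$$

The first gives $\operatorname{Re}z=rq_2-x$ and $\operatorname{Im}z=-\dot r$. The second gives $\operatorname{Re}\dot z=q_3\operatorname{Im}z$. Together,

$$
\dot r\Big[\frac{d}{dr}(rq_2)+q_3\Big]=0 .
$$

The bracket is a nonzero polynomial, because its odd part is $3r/x$. Hence $r$ is constant, and so is $z$. Stationary energies are the critical values of a polynomial on a sphere, and these are finite in number [23]. ∎

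The next estimate converts such classical information into a quantum bound. Let $A_1,\dots,A_\ell$ and $Y$ be self-adjoint observables, and put

$$
\partial_iB=iN[A_i,B],\qquad \|\Psi\|_A=\|\Psi\|+N\sum_i\|A_i\Psi\| .
$$

For a word $w=(i_1,\dots,i_r)$ of length $|w|=r$, let $Y_w=\partial_{i_r}\cdots\partial_{i_1}Y$ and $y_w=\operatorname{sym}Y_w$.

**Proposition 1.** *Fix $m\ge1$ and let $\alpha=5^{1-m}/4$. Suppose that, for some $0<\eta\le1$,*

$$
\sum_i(\operatorname{sym}A_i)^2+\sum_{1\le|w|\le m}y_w^2\ge\eta\quad\text{on all of phase space}. \tag{4}
$$

*Let $1/N\le\kappa\le1$. Let $P$ be the spectral projector of $Y$ for either*

*(a) an interval of length $2\kappa$, or*

*(b) any set of at most $\kappa N$ eigenvalues, provided that $NY$ has integer spectrum.*

*Then every vector $\Psi$ satisfies*

$$
\|P\Psi\|\le C\eta^{-2}\kappa^\alpha\|\Psi\|_A . \tag{5}
$$

*The constant is independent of $\eta$, and is uniform when the observables depend smoothly on a parameter in a compact set.*

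The proof is in Appendix A. To apply it, let $p$ be the distribution of the integer $NY$ in a unit vector $\Psi$. Then

$$
D(p)=\int_1^N\operatorname{Prob}\{k:Np_k>\lambda\}\,\frac{d\lambda}\lambda . \tag{6}
$$

The set in braces has at most $N/\lambda$ elements. By Equation (5), its probability is at most $\min(1,C\eta^{-4}\|\Psi\|_A^2\lambda^{-2\alpha})$. Integration gives

$$
D(p)\le C\big[1+\ln(1/\eta)+\ln\|\Psi\|_A\big]. \tag{7}
$$

### 3.1. Entanglement of Eigenstates

Write $\delta(e)=\min\{1,\operatorname{dist}(e,\mathcal C)\}$.

**Theorem 1.** *Let a state have mean energy $Ne$ and energy standard deviation $\Delta E$, with $e\notin\mathcal C$. Then*

$$
\ln N-S\le D(p)\le C\big[1+\ln(1/\delta(e))+\ln(1+\Delta E)\big], \tag{8}
$$

*with $C$ independent of the state. In particular, in a triple well with arbitrary interactions and tilt, every eigenstate whose energy per atom stays a fixed distance from the finitely many stationary energies has*

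$$
S=\ln(N+1)-O(1).
$$

*Proof.* Take $\ell=1$, $A_1=H/N-e$ and $Y=\hat n_1/N$. Then $\|\Psi\|_A=1+\Delta E$, and $e$ ranges over a bounded interval. The symbols $y_r$ are the successive time derivatives of $|\psi_1|^2$, which are polynomials in $\psi$ and $\bar\psi$.

By Hilbert's basis theorem, there is an $m$ such that $y_1=\dots=y_m=0$ at a point forces all $y_r$, $r\geq 1$, to vanish there. The trajectory through that point is analytic in time, so $|\psi_1|$ is constant on it. Consequently,

$$
f(\psi,e)=(h-e)^2+\sum_{r=1}^my_r^2
$$

vanishes only if $\delta(e)=0$. It also follows that $\mathcal C$ is compact and semialgebraic.

We now use the Łojasiewicz inequality [23]. If $f,g$ are continuous semialgebraic functions on a compact semialgebraic set and $f^{-1}(0)\subset g^{-1}(0)$, then $|f|\ge c|g|^q$ for some $q$. Thus Equation (4) holds with $\eta=c\,\delta(e)^q$. Equation (7) proves Equation (8), and Lemma 1 gives the last assertion. ∎

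Because $e$ and $\Delta E$ are conserved, the bound holds at all times.

**The term $\ln(1/\delta)$ cannot be removed.** Consider the Rydberg model with $U>0$, and let $\nu_j=|\psi_j|^2$, $s=\nu_1+\nu_3$ and $d=\nu_1-\nu_3$. The maximum of $h$ over the phases is

$$
\gamma d+U\big(s-\tfrac78s^2-\tfrac18d^2\big)+2\sqrt{\nu_1\nu_2}+2\sqrt{\nu_2\nu_3}.
$$

This function is strongly concave, so $h_{\max}-h\ge c(\nu_1-\nu_1^*)^2$ for some $\nu_1^*$. By Fact 2, a state with $e\ge h_{\max}-\delta$ has $\operatorname{Var}\hat n_1\le CN^2(\delta+1/N)$. An integer random variable with variance $v$ has entropy at most $\frac12\ln(1+v)+C$. Hence

$$
S\le\ln N+\tfrac12\ln(\delta+1/N)+C .
$$

A coherent trial state shows that the highest eigenstate satisfies this with $\delta=O(1/N)$. It therefore has $S\le\frac12\ln N+C$.

**The choice of an outer well also matters.** For $\gamma=U=V=W=0$, put $j$ atoms in the mode $(1,\sqrt2,1)/2$ and the rest in $(1,0,-1)/\sqrt2$. This is an eigenstate with energy $-\sqrt2\,j$ in which $\hat n_2$ is binomial. The entropy of the middle well is then at most $\frac12\ln N+C$ throughout a band of energies.

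For longer chains, we have not shown that $\mathcal C$ is finite. The spectral average can be bounded without this information.

**Proposition 2.** *For any $L$, $\Gamma$ and $M$, the mean of $S$ over any orthonormal eigenbasis is at least $\ln N-C$.*

*Proof.* Use $A_1$ and $Y$ as above, with $Ne$ the eigenvalue. The current $Z=\partial_1Y=i(\hat a_1^\dagger\hat a_2-\hat a_2^\dagger\hat a_1)/N$ does not depend on $e$. Let $\rho_\sigma(x)=\sigma^2/(x^2+\sigma^2)$ with $0<\sigma\le 1$. Equations (A1), (A4) and (A5) give, for each eigenstate and each $P$ of type (b),

$$
\|P\Psi\|^2\le2\langle\Psi|\rho_\sigma(Z)|\Psi\rangle+C\kappa^{1/2}\sigma^{-4}.
$$

The operator $NZ$ is the difference of the occupations of two orthogonal modes. Each of its integer eigenvalues occupies at most a fraction $C/N$ of the Hilbert space. The basis average of the first term is therefore at most $C(\sigma+1/N)$.

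With $\sigma=\kappa^{1/10}$, the average of $\|P\Psi\|^2$ is at most $C\kappa^{1/10}$, even when $P$ depends on the eigenstate. Averaging Equation (6) completes the proof. ∎

### 3.2. Entanglement after a Quench

A Fock state with finite filling fractions has $\Delta E$ of order $N$, so Theorem 1 gives no useful bound. We use instead that its occupation numbers are sharp.

**Theorem 2.** *Fix $L$, $\Gamma$, $M$, a time $T>0$ and fractions $\nu_j>0$ with $\sum_j\nu_j=1$. Start from a Fock state with $|n_j-N\nu_j|\le1$. There is a finite set $\mathcal T\subset[0,T]$, independent of $N$, such that*

$$
S(t)\ge\ln N-C\big[1+\ln(1/\tau(t))\big],\qquad \tau(t)=\min\{1,\operatorname{dist}(t,\mathcal T)\}, \tag{9}
$$

*for $t\in[0,T]\setminus\mathcal T$. For fixed $0\le t_i<t_f\le T$, the normalized average of Ref. [6] satisfies*

$$
1-\frac C{\ln N}\le\bar S_{EE}:=\frac{\int_{t_i}^{t_f}S(t)\,dt}{(t_f-t_i)\ln(N+1)}\le1 . \tag{10}
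$$

*Proof.* Take $A_j=\hat n_j/N-\nu_j$ and $Y=e^{iHt}\hat n_1e^{-iHt}/N$. The initial state has $\|\Psi\|_A\le1+L$, and $NY$ has integer spectrum. The symbol $y_t=|\psi_1|^2\circ\Phi_t$ is analytic in $(t,\psi)$. The symbols of the $A_j$ vanish together on the torus $\Theta=\{|\psi_j|^2=\nu_j\}$, and the $\partial_j$ act as derivatives with respect to its phases.

Let $u_t$ be the restriction of $y_t$ to $\Theta$ minus its mean. It does not vanish identically, since $\partial_ty_t|_{t=0}=-2\operatorname{Im}\bar\psi_1\psi_2$ is not constant on $\Theta$. Near any $t_0$, we may therefore write

$$
u_t=(t-t_0)^kg_t,
$$

where $k\ge0$ is finite, $g$ is analytic and $g_{t_0}\not\equiv0$.

The function $g_{t_0}$ has mean zero, so it is not constant. By analyticity, at each point of $\Theta$ one of its phase derivatives of positive order is nonzero. Compactness gives an $m$ such that $\sum_{1\le|w|\le m}(\partial_wg_t)^2\ge c$ on $\Theta$ for $t$ near $t_0$.

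Cover $[0,T]$ by finitely many such neighborhoods, and let $\mathcal T$ consist of the centers with $k>0$. With the largest $m$ and $k$ that occur,

$$
\sum_{1\le|w|\le m}y_w^2\ge c\,\tau(t)^{2k}\quad\text{on }\Theta .
$$

The $y_w$ are uniformly Lipschitz, so the same bound, with a smaller constant, holds within a distance $c'\tau^k$ of $\Theta$. At all other points,

$$
\sum_j(|\psi_j|^2-\nu_j)^2\ge c\operatorname{dist}(\psi,\Theta)^2\ge c''\tau^{2k}.
$$

Thus Equation (4) holds with $\eta=c\,\tau^{2k}$, and Equation (7) gives Equation (9). Since $\ln(1/\tau)$ is integrable, Equation (10) follows. ∎

The theorem covers the initial state, the window $4\le t\le20$ and all parameter values used in Ref. [6]. The curves computed there converge pointwise to one. The dependence on the parameters survives in the constant, as the next bound shows.

**Proposition 3.** *In the Rydberg model, start from $|N/3,N/3,N/3\rangle$. Let $\Delta=\min_\pm|\gamma\pm U/6|>0$ and suppose that $|U|\le b\Delta$. For $0\le t\le T$,*

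$$
S(t)\le\ln(1+N/\Delta)+C ,
$$

*where $C$ depends only on $b$ and $T$.*

*Proof.* Put $\xi_j=\hat n_j/N-1/3$ and $B=\hat a_1^\dagger\hat a_2/N$. The Heisenberg equations are

$$
\dot\xi_1=i(B-B^\dagger),\qquad
\dot B=iB\Big[\gamma-\frac U6+U\Big(\xi_2-\xi_1-\frac{\xi_3}2-\frac1N\Big)\Big]+O(1).
$$

The last term comes from hopping and has an absolute norm bound. The equation for $B^\dagger$ has the same form, with the opposite overall sign and $+1/N$. For the third well, exchange $1\leftrightarrow3$ and $\gamma\to-\gamma$.

Solve the second equation for $(\gamma-U/6)B$, apply it to the initial state $\Psi$ and integrate in time. Do the same for the other three hopping operators. As $\xi_2=-\xi_1-\xi_3$, the quantity $f(t)=\|\xi_1(t)\Psi\|+\|\xi_3(t)\Psi\|$ satisfies

$$
f(t)\le\frac{C(1+t)}\Delta+Cb\int_0^t\Big(f(s)+\frac1N\Big)ds .
$$

Gronwall's inequality gives $\operatorname{Var}\hat n_1\le C(1+N/\Delta)^2$, which bounds the entropy as in Section 3.1. ∎

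At large $N$, the entropy deficit is thus at least $\ln|U|-C$ as $|U|\to\infty$ with fixed tilt. It is at least $\ln|\gamma|-C$ as $|\gamma|\to\infty$ with fixed interaction. Detuning alone forces the entropy to decrease in both limits.

### 3.3. Long-Time Average

Infinite-time averages are usually controlled by a non-resonance condition on the spectrum [24,25], which is known for some generic spin chains [26]. For the two-parameter Rydberg model, we prove a sufficient substitute in Appendix B.

**Lemma 2.** *For almost every $(U,\gamma)$ and every $N$, the Rydberg model has an orthonormal eigenbasis that splits into at most six classes with the following property. Within each class, any number equals $E_a+E_b$ for at most $g=2^{20}$ ordered pairs $(a,b)$.*

**Theorem 3.** *In the Rydberg model, for almost every $(U,\gamma)$, every initial state $\sum_ac_a|E_a\rangle$ satisfies*

$$
S_\infty:=\lim_{T\to\infty}\frac1T\int_0^TS\,dt\ \ge\ \ln N-C-C\sum_a|c_a|^2\ln\frac1{\max\{\delta(E_a/N),1/N\}} . \tag{11}
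$$

*In particular, $S_\infty=\ln(N+1)-O(1)$ for the Fock states of Theorem 2, and for coherent states $\psi^{\otimes N}$ with fixed $\psi$ and $h(\psi)\notin\mathcal C$.*

*Proof.* An overline denotes the infinite-time average, which exists by almost periodicity. Let $\Pi_k$ project onto $\hat n_1=k$, and define

$$
p_k^{(a)}=\|\Pi_k|E_a\rangle\|^2,\qquad \pi_k=\sum_a|c_a|^2p_k^{(a)}.
$$

We use the classical fourth-moment argument for sets with few coinciding sums [27]. Let $\chi(t)$ be the part of the state in one class. The vector $\Pi_k\chi\otimes\Pi_k\chi$ oscillates with the frequencies $E_a+E_b$. Parseval's identity, the Cauchy–Schwarz inequality and Lemma 2 give $\overline{\|\Pi_k\chi\|^4}\le g\pi_k^2$. Adding the classes with Minkowski's inequality yields

$$
\overline{p_k^2}\le G\pi_k^2,\qquad G=6^4g .
$$

In particular $\overline{p_k}\le\sqrt G\,\pi_k$, and indices with $\pi_k=0$ can be omitted. At each time,

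$$
\ln N-S=\sum_kp_k\ln\frac{p_k}{\pi_k}+\sum_kp_k\ln(N\pi_k)\le\sum_k\frac{p_k^2}{\pi_k}+\sum_kp_k\ln_+(N\pi_k).
$$

Averaging and using the convexity of $D$, we obtain

$$
\ln N-S_\infty\le G+\sqrt G\sum_a|c_a|^2D(p^{(a)}).
$$

Theorem 1 and the bound $D\le\ln N$ now give Equation (11).

For a Fock state, apply Proposition 1(a) with $A_j=\hat n_j/N-\nu_j$ and $Y=H/N$. On $\Theta$, the first two derivatives of $h$ with respect to the phase of $\psi_1$ have no common zero. Hence Equation (4) holds with $m=2$ and a constant $\eta$. As $\mathcal C$ is finite, the total weight of the levels with $\delta(E_a/N)<\kappa$ is at most $C\kappa^{2\alpha}$ for $1/N\le\kappa\le1$. The sum in Equation (11) is then at most $C\int_{1/N}^1\kappa^{2\alpha-1}d\kappa\le C$.

For a coherent state, $H/N$ has mean $h(\psi)+O(1/N)$ and variance $O(1/N)$. By Chebyshev's inequality, the levels with $\delta(E_a/N)<\delta(h(\psi))/2$ have weight $O(1/N)$. They contribute $O(\ln N/N)$ to the sum, and the other levels contribute $O(1)$. ∎

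Some parameters must be excluded in Theorem 3. At $U=0$, a coherent state stays coherent and has $S\le\frac12\ln N+C$ at all times.

## 4. Discussion and Conclusions

We have shown that the near-maximal entanglement seen numerically in the chaotic regime [6] holds, up to an additive constant, for all interactions and tilts. It is shared by every triple-well eigenstate away from the stationary energies, including any that are localized on regular orbits. The mechanism is that the population of an outer well cannot remain constant on a nonstationary trajectory.

For fixed parameters, any contrast in the normalized quench entropy between regular and chaotic dynamics is $O(1/\ln N)$. This is compatible with the visible peak at $N\sim100$, where $\ln N$ is below five. An entanglement signature of chaos must be sought in the bounded deficit $\ln(N+1)-S$, and Proposition 3 shows that this deficit also responds to detuning.

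Our constants are not optimized and do not give useful numbers at $N\sim100$. Theorems 1 and 2 apply at every parameter value, whereas Theorem 3 omits an unspecified set of measure zero. The limiting value of the deficit and the finiteness of $\mathcal C$ for $L>3$ remain open.

## Appendix A. Proof of Proposition 1

By Fact 1, every fixed nested commutator formed from $NA_i$, $NY$ and $NY_w$ and applied to one of our observables has bounded norm. For any operator $B$,

$$
\|B\Psi\|_A\le\Big(\|B\|+\sum_i\|\partial_iB\|\Big)\|\Psi\|_A . \tag{A1}
$$

**Step 1: a commutator estimate.** Let $Z$ be $Y$ or some $Y_w$, possibly shifted by a constant, and put $Z'=\partial_iZ$. Suppose that a bounded real function $F$ and a function $\rho\ge0$ satisfy $\|\partial_iF(Z)-Z'\rho(Z)\|\le\theta$. The Leibniz rule gives

$$
\partial_i\big(F(Z)Z'\big)=Z'\rho(Z)Z'+O(\theta+\|F\|_\infty).
$$

The expectation of the left side is at most $C\|F\|_\infty\|\Psi\|\,N\|A_i\Psi\|$ in modulus, because $A_i$ is self-adjoint. Therefore

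$$
\|\rho(Z)^{1/2}Z'\Psi\|^2\le C(\theta+\|F\|_\infty)\|\Psi\|_A^2 . \tag{A2}
$$

**Step 2: one interval.** Take $\rho=\rho_\sigma=\sigma^2/(x^2+\sigma^2)$ and its primitive

$$
F(x)=\sigma\arctan\frac x\sigma=\frac\sigma2\int_{\mathbb R}e^{-\sigma|s|}\,\frac{e^{isx}-1}{is}\,ds .
$$

Duhamel's formula gives

$$
\|\partial_ie^{isZ}-isZ'e^{isZ}\|\le\tfrac12s^2\|[Z,Z']\|\le Cs^2/N .
$$

Integration over $s$ gives $\theta\le C/(N\sigma)$. For $N^{-1/2}\le\sigma\le1$, Equation (A2) becomes

$$
\|\rho_\sigma(Z)^{1/2}Z'\Psi\|\le C\sigma^{1/2}\|\Psi\|_A . \tag{A3}
$$

In case (a), shift $Y$ by the center of the interval and take $\sigma=\kappa^{1/2}$. Then $\rho_\sigma\ge1/2$ on the interval, so

$$
\|P\,(\partial_iY)\Psi\|\le C\kappa^{1/4}\|\Psi\|_A . \tag{A4}
$$

**Step 3: an arbitrary set.** We prove Equation (A4) in case (b). Let $X=NY$, and let $K$ be the chosen set of integers. For $R>0$, define

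$$
\tilde\rho(x)=\max\{0,1-\operatorname{dist}(x,K)/R\},\qquad \tilde F(x)=\int_{-\infty}^x\tilde\rho .
$$

Then $0\le\tilde F\le R\kappa N$, and $\tilde\rho$ has Lipschitz constant $1/R$.

Decompose $A_i=\sum_jA^{(j)}$, where $A^{(j)}$ raises $X$ by $j$. These are the Fourier coefficients of $e^{i\phi X}A_ie^{-i\phi X}$. The fourth commutator of $A_i$ with $X$ is bounded, so $\|A^{(j)}\|\le Cj^{-4}$ for $j\ne0$. With $F(x)=\tilde F(Nx)/N$,

$$
\partial_iF(Y)-(\partial_iY)\tilde\rho(X)=-i\sum_jA^{(j)}\big[\tilde F(X+j)-\tilde F(X)-j\tilde\rho(X)\big].
$$

The bracket has norm at most $j^2/(2R)$. Hence $\theta\le C/R$, while $\|F\|_\infty\le R\kappa$. Since $P\le\tilde\rho(X)$, Equation (A2) with $R=\kappa^{-1/2}$ proves Equation (A4).

**Step 4: higher derivatives.** We claim that, for every vector $\Psi$ and every word of length $r\le m$,

$$
\|PY_w\Psi\|\le C\kappa^{\alpha_r}\|\Psi\|_A,\qquad\alpha_r=5^{1-r}/4 .
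$$

The case $r=1$ is Equation (A4). Assume the claim for $Z=Y_w$ of length $r$, and let $g_\sigma(x)=x/(x^2+\sigma^2)=\operatorname{Re}(x-i\sigma)^{-1}$. The resolvent identity gives, for $\sigma\le1$,

$$
1=\rho_\sigma(Z)+Zg_\sigma(Z),\qquad\|g_\sigma(Z)\|+\sum_i\|\partial_ig_\sigma(Z)\|\le C\sigma^{-2}. \tag{A5}
$$

Thus

$$
PZ'\Psi=P\rho_\sigma(Z)Z'\Psi+PZ\,[g_\sigma(Z)Z'\Psi].
$$

Bound the first term by Equation (A3), using $\rho_\sigma\le1$. For the second, apply the induction hypothesis to the vector in brackets and use Equations (A1) and (A5). We obtain

$$
\|PZ'\Psi\|\le C(\sigma^{1/2}+\kappa^{\alpha_r}\sigma^{-2})\|\Psi\|_A .
$$

The choice $\sigma=\kappa^{2\alpha_r/5}$ lies in $[N^{-1/2},1]$ and proves the claim for length $r+1$.

**Step 5: inversion.** Let $B$ run over the $A_i$ and the $Y_w$ with $1\le|w|\le m$. Each satisfies $\|PB\chi\|\le C\kappa^\alpha\|\chi\|_A$ for all $\chi$. For $B=A_i$, this follows from $\|A_i\chi\|\le\|\chi\|_A/N$.

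Put $\Omega=\sum_BB^2$. By Equation (4) and Fact 2, $\Omega\ge\eta-C_0/N$. If $N\ge2C_0/\eta$, then $\|\Omega^{-1}\|\le2/\eta$ and $\|\partial_i\Omega^{-1}\|\le C\eta^{-2}$. Using Equation (A1),

$$
\|P\Psi\|\le\sum_B\|PB\,(B\Omega^{-1}\Psi)\|\le C\eta^{-2}\kappa^\alpha\|\Psi\|_A .
$$

If $N<2C_0/\eta$, then $\eta^{-2}\kappa^\alpha\ge1/(2C_0)$, and Equation (5) holds after enlarging $C$. ∎

## Appendix B. Proof of Lemma 2

Restore $J$ as a variable, and fix $U\ne0$ and $\gamma$ with $\gamma/U$ transcendental. Write a Fock state as $n=(x,y,z)$, with $s=x+z$ and $d=x-z$. At $J=0$, its energy is

$$
\varepsilon_n=\gamma d+uQ_n,\qquad u=\frac UN,\qquad Q_n=Ns-\tfrac78s^2-\tfrac18d^2 .
$$

Two distinct states are degenerate only if $d=d'$ and $s+s'=8N/7$. In that case $s-s'$ is even. One hop changes $d$, and two hops change $s$ by at most two. Degenerate states are therefore coupled up to second order only if $s=4N/7\pm1$.

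By analytic perturbation theory [28], the eigenvalues can be labeled as real-analytic functions $E_n(J)$ on $\mathbb R$, with $E_n(0)=\varepsilon_n$. For $s\ne4N/7\pm1$, the labels can be chosen so that

$$
E_n(J)=\varepsilon_n+\frac{J^2}uR_n(\gamma/u)+O(J^3).
$$

Summing over the four possible hops gives

$$
R_n(\zeta)=\frac{x(y+1)}{\zeta-\lambda_1+1}-\frac{(x+1)y}{\zeta-\lambda_1-1}+\frac{(z+1)y}{\zeta-\lambda_3+1}-\frac{z(y+1)}{\zeta-\lambda_3-1},
$$

where $\lambda_1=x-y+z/2$ and $\lambda_3=y-z-x/2$. We call $\lambda_1$ and $\lambda_3$ the centers of $n$. They determine $n$, since $\lambda_1+\lambda_3=d/2$ and $\lambda_1-\lambda_3=7s/2-2N$.

Outside a countable set of $J$, common to all $N$, every equality $E_a+E_b=E_{a'}+E_{b'}$ holds identically in $J$. It then holds at each order of the expansion. Five of our classes are the lines $x=0$, $y=0$, $z=0$ and $s=4N/7\pm1$, with overlaps assigned arbitrarily. The remaining states form the sixth class.

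**The five lines.** On each line, $d$ determines the state and $Q$ is a polynomial in $d$ of degree exactly two. Since $\gamma/u$ is irrational, $\varepsilon_a+\varepsilon_b$ determines both $d_a+d_b$ and $Q_a+Q_b$. These determine the unordered pair $\{a,b\}$, so there are at most two ordered pairs.

**The sixth class.** Since $\gamma/u$ is transcendental and the $R_n$ have rational coefficients, the second-order coefficient determines the rational function $R_a+R_b$. This function has at most eight poles. As $x,y,z>0$, each center $\lambda$ contributes a positive residue at $\lambda-1$ and a negative residue at $\lambda+1$.

Start from any of the four centers of $a$ and $b$, and descend in steps of two for as long as the result is again a center. After $j\le3$ steps, we reach a center $\lambda'$ such that $\lambda'-2$ is not a center. The point $\lambda'-1$ then receives only positive residues and is a pole of $R_a+R_b$.

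Every center therefore has the form $\zeta_0+1+2j$, where $\zeta_0$ is a pole and $0\le j\le3$. There are at most $32$ possibilities for each center, and hence at most $32^4=2^{20}$ ordered pairs.

Finally, rescale to $J=1$. We have shown that each line through the origin of the $(U,\gamma)$ plane with transcendental slope contains only countably many exceptional points. For each $N$, the required property is a semialgebraic condition on $(U,\gamma)$, so the exceptional set is measurable. By Fubini's theorem, it has measure zero. ∎
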